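\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\o}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\Zhat}{\hat{\mathbb Z}}
\newcommand{\Adele}{\mathsf A}
\newcommand{\Closure}{\mathsf C}
\newcommand{\Orbit}{\mathcal O}
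\newcommand{\Lcal}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Power Maps and Superelliptic Curves]
{On the Dynamical Brauer--Manin Obstruction for Superelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a power map on $\PP^2$ and let $V$ be a curve $Y^m=h(X)$,
where $h\in\QQ(T)$ is any rational function other than a monomial.
We prove the dynamical Brauer--Manin criterion of Hsia and Silverman
for $V$, for every starting point and with any finite set of places
omitted. The same holds over every number field if $h$ is a
polynomial satisfying a non-reciprocity condition. These statements
follow from a local-global principle of Skolem type for
$h(\a^{d^n})=\b_1^{y_1}\cdots\b_g^{y_g}$, with no bound on $g$ or on
the number of terms of $h$. The proof applies power reciprocity to
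the primitive divisors of an orbit and then uses the Baker--Brumer
theorem to isolate the contribution of one prime.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that an orbit of a morphism $\f$, defined over a number field
$K$, misses a subvariety $V$. Can this always be detected by
congruences? Hsia and Silverman~\cite{HS} made the question precise
by asking whether
\begin{equation}
  \label{eqn:DBM}
  \Orbit_\f(P)\cap V(K)
  =\Closure\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_K)
\end{equation}
whenever the orbit avoids the positive-dimensional preperiodic
subvarieties of $V$. Here $\Closure$ denotes ad\`elic closure. The
question appears as Conjecture~22.3 in the survey~\cite{trends}.

The basic test case is the $d^{\text{th}}$-power map on $\PP^2$.
For this map, \cite{HS} treats translates of subtori, and it treats
lines when $P$ is so special that its orbit is not Zariski dense.
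Later work covers finite subsets of $\PP^1$~\cite{SV} and preperiodic
subvarieties for \'etale maps~\cite{AKNTVV} and for certain split
polynomial maps~\cite{nguyen}. In each of these results, either $V$
or the orbit is special. For a dense orbit and a curve unrelated to
the dynamics, the evidence in~\cite{AKNTVV} is heuristic and
numerical.

We prove~\eqref{eqn:DBM} for power maps and a class of such curves
of unbounded genus. In Section~\ref{section:curves}
(Theorem~\ref{thm:curves}) we establish it for all curves $Y^m=h(X)$
over $\QQ$ with $h$ not a monomial, and for a large class of them
over every number field. There is no condition on $P$ or $d$, and
finitely many places may be discarded. As a consequence, the
criterion holds for every smooth conic over $\QQ$
(Corollary~\ref{cor:conics}).

What we actually prove is stronger, since the orbit of the second
coordinate may be replaced by an arbitrary finitely generated group.
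In Sections~\ref{section:groups} and~\ref{section:rational}
(Theorems~\ref{thm:groups} and~\ref{thm:rational}) we show that
\begin{equation}
  \label{eqn:skolem}
  h\bigl(\a^{d^n}\bigr)=\b_1^{y_1}\cdots\b_g^{y_g},
  \qquad n\ge0,\quad y_1,\dots,y_g\in\ZZ,
\end{equation}
has no ad\`elic solutions with $n\to\infty$. Over $\QQ$ the only
assumptions are that $\a\ne0,\pm1$ and that $h$ is not a monomial.
It follows that a single congruence determines the values of $n$ for
which~\eqref{eqn:skolem} is solvable (Corollary~\ref{cor:skolem}).
The main new ingredient is a theorem on primitive divisors, proved in
Section~\ref{section:primitive} (Theorem~\ref{thm:primitive}).

We do not settle~\eqref{eqn:DBM} for arbitrary plane curves.
Remark~\ref{remark:limits} explains where the method stops.

\begin{remark}
Equation~\eqref{eqn:skolem} is a dynamical version of the equations in
Skolem's exponential local-global conjecture~\cite{skolem}. That
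conjecture is known for power sums whose bases generate a group of
rank one~\cite{BBL} and for certain three-term equations~\cite{BHT},
but it is open in general~\cite{bacik}. Its analog for abelian
varieties is known in great generality over function fields and is
open over number fields~\cite{creutz,PV}.

Several of our ingredients have precedents. Evaluating an ad\`elic
limit at primitive divisors is the idea of~\cite{HS}. Power residue
symbols were applied to quadratic and degenerate cubic cases of
Skolem's conjecture by Thackeray~\cite{thackeray}. The characters in
Section~\ref{section:primitive} come from Soul\'e's twisting
construction~\cite{soule}, and their local description is a weight
zero relative of the Coleman--Ihara formula; see~\cite{NSW}. The
Baker--Brumer theorem is used much as in Gross's nonvanishing argument
for $p$-adic regulators~\cite{gross}.
\end{remark}

\section{Definitions and Notation}
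\label{section:notation}

The symbols below keep their meaning in every section.

\begin{list}{}{\setlength{\labelwidth}{4em}\setlength{\labelsep}{1em}
\setlength{\leftmargin}{5em}\setlength{\itemsep}{3pt}}
\item[$K$] a number field, with group of roots of unity $\mu(K)$.
\item[$d$, $\ell$] an integer $d\ge2$ and a prime $\ell$ dividing $d$.
\item[$\f$] the map $[X,Y,Z]\mapsto[X^d,Y^d,Z^d]$ on $\PP^2$.
\item[$\a$] an element of $K^*$ that is not a root of unity.
\item[$\Gamma$] the group generated by $\b_1,\dots,\b_g\in K^*$.
\item[$h$] a nonzero element of $K(T)$, written $h=h_1/h_2$ with
  $h_1,h_2\in K[T]$ coprime. It is a \emph{monomial} if $h=CT^e$
  with $e\in\ZZ$.
\item[$\psi$] the rational function $\psi(z)=(1+z)/(1-z)$.
\end{list}

``Almost all'' means ``all but finitely many,'' and the order of a
number modulo a prime is its multiplicative order. An element of a
profinite group can be raised to any exponent
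$x=(x_p)\in\Zhat=\prod_p\ZZ_p$.

\begin{definition}
A \emph{limit exponent} is an element $x\in\Zhat$ of the form
$\lim d^{n_i}$ with $n_i\to\infty$. It is a \emph{local solution} for
$(h,\a,\Gamma)$ if there are $y_1,\dots,y_g\in\Zhat$ such that
\begin{equation}
  \label{eqn:local}
  h_1(\a^x)\equiv h_2(\a^x)\,\b_1^{y_1}\cdots\b_g^{y_g}\pmod{\gp}
  \quad\text{for almost all primes $\gp$ of $K$.}
\end{equation}
\end{definition}

Condition~\eqref{eqn:local} persists when $K$ or $\Gamma$ is enlarged.
As $h_1$ and $h_2$ are coprime, it forces $h_1(\a^x)$ and $h_2(\a^x)$
to be nonzero modulo almost all $\gp$.

A limit exponent satisfies $x_p=0$ for $p\mid d$ and $x_p\in\ZZ_p^*$
for $p\nmid d$. We define $x'\in\Zhat$ by
\[
  x'_p=0\quad\text{for $p\mid d$},\qquad
  x'_p=x_p^{-1}\quad\text{for $p\nmid d$}.
\]

\begin{lemma}
\label{lemma:pin}
Let $x$ be a limit exponent, let $\eta$ be a root of unity of order
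prime to $d$, and put $\z=\eta^{x'}$.
\begin{itemize}
\item[(a)] There are infinitely many primes of $K(\eta)$ modulo which
  $\a/\z$ has $\ell$-power order, and $\a^x\equiv\eta$ modulo each of
  them.
\item[(b)] No nonzero polynomial in $K[T]$ vanishes at $\a^x$ modulo
  almost all primes.
\item[(c)] If $x$ is a local solution, then $h(\eta)\ne0,\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The primes exist by the Bang--Zsigmondy theorem for number
fields~\cite{schinzel}, which says that every large integer is the
order of $\a/\z$ modulo some prime. Since $x_\ell=0$, we have
$\a^x\equiv\z^x=\eta$ at these primes. This gives (a) and (c).
A polynomial as in (b) would vanish at every $\eta$.
\end{proof}

\section{Power maps and primitive divisors}
\label{section:primitive}

In this section we study the reduction of a fixed number $c$ at the
primes furnished by Lemma~\ref{lemma:pin}(a). Fix an embedding
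$\Qbar\subset\Qbar_\ell$ and let $\lambda$ be the corresponding place
of $\Qbar$. Let $\Omega$ consist of $0$, $\infty$, and the roots of
unity of order prime to $\ell$. The map $\o\mapsto\o^\ell$ permutes
$\Omega$ with finite orbits, so $\o^{\ell^j}$ is defined for all
$j\in\ZZ$. We regard $\psi$ as a function on $\Omega$ by the
convention $\psi(1)=0$.

For a finite place $w$ of $\Qbar$ and $a\in\Qbar^*$, define
$\o_w(a)\in\Omega$ as follows. It is $0$ if $|a|_w<1$ and $\infty$ if
$|a|_w>1$. Otherwise it is the unique root of unity $\o$, of order
prime to $\ell$ and to the residue characteristic, such that $a/\o$
has $\ell$-power order modulo $w$. Thus
$\o_{\s w}(\s a)=\s\o_w(a)$ for $\s\in\Gal(\Qbar/\QQ)$.

We also write $w$ for an additive valuation at the place $w$. For
$w\nmid\ell$, $a,c\in\Qbar^*$, and $j\in\ZZ$, put
\[
  A_j(a,c;w)=\sum_{\s\in\Gal(L/\QQ)} w(\s c)
  \Bigl(\psi\bigl(\o_\lambda(\s a)^{\ell^j}\bigr)
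       -\psi\bigl(\o_w(\s a)^{\ell^j}\bigr)\Bigr),
\]
where $L$ is a Galois number field containing $a$ and $c$. Enlarging
$L$ multiplies all the $A_j$ by the same positive integer, so the
choice of $L$ will not matter.

\begin{theorem}
\label{thm:primitive}
Let $\z$ be a root of unity of order prime to $\ell$, let $a=\a/\z$,
and let $c\in K(\z)^*$. Let $\mathcal P$ be the set of primes of
$K(\z)$ modulo which $a$ has $\ell$-power order.
\begin{itemize}
\item[(a)] If $c$ has order prime to $\ell$ modulo almost all
  $\gp\in\mathcal P$, then $A_0(a,c;w)=0$ for all finite $w\nmid\ell$.
\item[(b)] There is an integer $J\ge1$, depending only on $\a$,
  $\Gamma$, and $\ell$, with the following property. If there are
  $y_i\in\Zhat$ with $c\equiv\prod\b_i^{y_i}$ modulo almost all
  $\gp\in\mathcal P$, then
  \[
    A_{j+J}(a,c;w)=A_j(a,c;w)
    \quad\text{for all $j\in\ZZ$ and all finite $w\nmid\ell$.}
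  \]
\end{itemize}
\end{theorem}

The proof rests on two classical results. We normalize the $p$-adic
logarithm by $\log p=0$ and the valuation by $\ord_p(p)=1$.

\begin{theorem}
\label{thm:tools}
\textup{(Sen; Baker, Brumer)}
\begin{itemize}
\item[(a)] Let $F_0/\QQ_p$ be finite and unramified, let $\xi$ be a
  primitive $p^k$-th root of unity, and let $F=F_0(\xi)$. Let $f$ be a
  polynomial over the integers of $F_0$ with $f(\xi)\ne0$, and let
  $u\in F$ satisfy $\ord_p(u-1)>2/(p-1)$. Then the $p^k$-th Hilbert
  symbol of $F$ is given by
  \[
    \bigl(u,f(\xi)\bigr)=\xi^E,\qquad
    E=\frac1{p^k}\Tr_{F/\QQ_p}
      \left(\frac{\xi f'(\xi)}{f(\xi)}\log u\right).
  \]
\item[(b)] If the $\ell$-adic logarithms of some nonzero algebraic
  numbers are linearly independent over $\QQ$, then they are linearly
  independent over $\Qbar$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), see~\cite{sen} or the survey~\cite[8.1.2]{vostokov}. The other
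normalization of the reciprocity map changes the sign of $E$, which
has no effect below. Part (b) is in~\cite{brumer}.
\end{proof}

We now construct the characters to which reciprocity will be applied.
Let $F$ be a field of characteristic zero, let $k\ge2$, and let
$F_k=F[Z]/(\Phi_{\ell^k}(Z))$, where $\Phi_{\ell^k}$ is the cyclotomic
polynomial. Over this \'etale algebra, the element $Z$ identifies
$\mu_{\ell^k}$ with $\ZZ/\ell^k\ZZ$. For $z\in F$ with
$\Phi_{\ell^k}(z)\ne0$, let
\[
  \theta_k(z)\in H^1(F,\ZZ/\ell^k\ZZ)
\]
be the corestriction from $F_k$ to $F$ of the Kummer class of $z-Z$.
The construction commutes with homomorphisms of fields, and it has the
following properties.
\begin{itemize}
\item[($\theta$1)] $\theta_{k+1}(z)\equiv\theta_k(z^\ell)\pmod{\ell^k}$,
  because the norm of $z-Z$ from $F_{k+1}$ to $F_k$ is $z^\ell-Z$.
\item[($\theta$2)] If $F$ is a $p$-adic field, then $\theta_k$ is locally
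  constant, and $\theta_k(z)=0$ for $|z|$ large. Indeed, for such $z$
  we may replace $z-Z$ by $z$. The projection formula then gives the
  cup product of the class of $z$ with the sum of the generators of
  $\Hom(\mu_{\ell^k},\ZZ/\ell^k\ZZ)$. This sum is zero, as $\ell^k>2$.
\item[($\theta$3)] If $F$ is a $p$-adic field with $p\ne\ell$ and
  $\Phi_{\ell^k}(z)$ is a unit, then $\theta_k(z)$ is unramified and
  depends only on the residue class of $z$.
\end{itemize}

Set $\theta_k(\infty)=0$. If $L$ is a number field and
$\o\in\Omega\cap\PP^1(L)$, then by ($\theta$1) and ($\theta$3),
\[
  \Theta(\o)=\varprojlim_k\theta_k\bigl(\o^{\ell^{-k}}\bigr)
\]
is a $\ZZ_\ell$-valued character of $\Gal(\Qbar/L)$, unramified at the
finite places not above $\ell$. For any such character $\chi$, or any
character of finite order, let $\chi_v$ be the character of $L_v^*$
given by local class field theory. Global reciprocity says that
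$\sum_v\chi_v(b)=0$ for $b\in L^*$. Finally, define
\[
  \kappa(\o)=\frac12\left(1-\frac1\ell
    +\psi(\o)-\frac1\ell\,\psi\bigl(\o^{1/\ell}\bigr)\right)
  \qquad\text{for $\o\in\Omega$.}
\]

\begin{proposition}
\label{prop:Theta}
Let $L$ be a totally imaginary Galois number field with group $G$ and
class number $h_L$, and let $\o\in\Omega\cap\PP^1(L)$. For a finite
place $v$, let $\pi_v$ generate $\gp_v^{h_L}$, and put
\[
  \Lambda_v(\o,b)=
  \begin{cases}
    \Tr_{L_v/\QQ_\ell}\bigl(\kappa(\o)\log b\bigr)&\text{if $v\mid\ell$,}\\
    0&\text{if $v\nmid\ell$.}
  \end{cases}
\]
Then for every $b\in L_v^*$,
\[
  \Theta(\o)_v(b)=\Lambda_v(\o,b)
  -\frac{\ord_v(b)}{h_L}\sum_{\s\in G}\kappa(\s\o)\log\s\pi_v .
\]
\end{proposition}
\begin{proof}
We first show that $\Theta(\o)_v$ and $\Lambda_v(\o,\cdot)$ agree on
units. Both vanish there if $v\nmid\ell$ or $\o=\infty$. Otherwise let
$F_0=\QQ_\ell(\o)\subset L_v$, which is unramified over $\QQ_\ell$, and
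let $z=\o^{\ell^{-k}}$. Summing over the primitive $\ell^k$-th roots of
unity, we have
\[
  \frac1{\ell^k}\sum_\xi\frac{\xi}{\xi-z}=\kappa(\o).
\]
For $\o\ne1$ this follows from $\sum_{\xi^M=1}\xi/(\xi-z)=M/(1-z^M)$,
and for $\o=1$ it follows by pairing $\xi$ with $\xi^{-1}$.

Corestriction of characters corresponds to the inclusion
$F_0^*\subset F_0(\xi)^*$. So Theorem~\ref{thm:tools}(a), applied to
$f(T)=z-T$ for every $k$, shows that $\Theta(\o)$, viewed over $F_0$,
takes the value $\Tr_{F_0/\QQ_\ell}(\kappa(\o)\log u)$ at all
$u\in F_0$ near $1$. Restriction to $L_v$ corresponds to the norm.
Hence $\Theta(\o)_v$ and $\Lambda_v(\o,\cdot)$ agree near $1$, and
therefore on all units, their values being in a torsion-free group.

It remains to check the formula for $b=\pi_v$. This element is a unit
at all other finite places, so global reciprocity gives
\[
  \Theta(\o)_v(\pi_v)-\Lambda_v(\o,\pi_v)
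  =-\sum_{v'\mid\ell}\Lambda_{v'}(\o,\pi_v)
  =-\sum_{\s\in G}\kappa(\s\o)\log\s\pi_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Choose a finite set $S$ of rational primes that contains $\ell$ and
the primes below the exceptional members of $\mathcal P$, and outside
which $a$, $c$, and the $\b_i$ are units. Choose $L$ as in
Proposition~\ref{prop:Theta}, containing $K(\z)$ and the finitely many
roots of unity of the form $\o_w(a)$ with $w$ above $S$. Then $\o_w(a)$
depends only on the place $v$ of $L$ below $w$, and we denote it by
$\o_v(a)$. For an $S$-unit $b\in L^*$, put
\[
  \Lcal_j(a,b)=\sum_{v\text{ above }S}
    \Theta\bigl(\o_v(a)^{\ell^j}\bigr)_v(b)\in\ZZ_\ell .
\]

\emph{Reciprocity at the primitive divisors.}
Fix $k\ge2$, and suppose that $b$ is an $\ell^k$-th power residue at
every prime of $L$ that lies above $\mathcal P$ and not above $S$. We
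claim that
\begin{equation}
  \label{eqn:Lzero}
  \Lcal_j(a,b)\equiv0\pmod{\ell^k}\qquad\text{for all $j$.}
\end{equation}
Consider the global character $\chi=\theta_k(a^{\ell^n})$, and let $v$
be a finite place not above $S$. If $v$ lies above $\mathcal P$, then
$b$ is an $\ell^k$-th power in $L_v$. If not, then $\chi_v$ is
unramified by ($\theta$3). In either case $\chi_v(b)=0$. For $v$ above
$S$ and $n$ large, properties ($\theta$2) and ($\theta$3) give
\[
  \chi_v=\theta_k\bigl(\o_v(a)^{\ell^n}\bigr)_v
  \equiv\Theta\bigl(\o_v(a)^{\ell^{n+k}}\bigr)_v\pmod{\ell^k}.
\]
Global reciprocity now proves~\eqref{eqn:Lzero} for large $j$, and
$\Lcal_j$ is periodic in $j$.

In case (a) we apply the claim to $b=c$. In case (b) we apply it to
$b=c\prod\b_i^{-y_i'}$, with integers $y_i'\equiv y_i\pmod{\ell^k}$.
Letting $k\to\infty$, we obtain respectively
\begin{equation}
  \label{eqn:Lrelation}
  \Lcal_j(a,c)=0
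  \qquad\text{or}\qquad
  \Lcal_j(a,c)=\sum_i(y_i)_\ell\,\Lcal_j(a,\b_i).
\end{equation}

\emph{Removing the unknown exponents.}
Let $S_0$ consist of $\ell$ and the rational primes above which some
$\b_i$ is not a unit. Only places above $S_0$ contribute to
$\Lcal_j(a,\b_i)$. Let $K_0=\QQ(\a,\b_1,\dots,\b_g)$. Choose $J\ge1$
such that $\o_w(\a)^{\ell^J}=\o_w(\a)$ for all $w$ above $S_0$, and
such that $\ell^J\equiv1$ modulo the prime-to-$\ell$ part of the
conductor of $K_0\cap\QQ^{\mathrm{ab}}$. This choice is independent of
$\z$ and $c$.

By the second condition, some $\s\in\Gal(\Qbar/K_0)$ sends $\z$ to
$\z^{\ell^J}$. By the first, $\o_w(\s a)=\o_w(a)^{\ell^J}$ for all $w$
above $S_0$. Since our constructions commute with $\s$,
\[
  \Lcal_{j+J}(a,\b_i)=\Lcal_j(\s a,\b_i)
  =\Lcal_j(\s a,\s\b_i)=\Lcal_j(a,\b_i).
\]
In case (b) it follows from~\eqref{eqn:Lrelation} that
$\Lcal_{j+J}(a,c)=\Lcal_j(a,c)$.

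\emph{Isolating one prime.}
Proposition~\ref{prop:Theta} expresses $\Lcal_j(a,c)$ as a linear form
in logarithms with algebraic coefficients:
\begin{multline*}
  \Lcal_j(a,c)=\sum_{\s\in G}
    \kappa\bigl(\o_\lambda(\s a)^{\ell^j}\bigr)\log\s c\\
  -\sum_{v\text{ above }S}\frac{\ord_v(c)}{h_L}\sum_{\s\in G}
    \kappa\bigl(\o_{\s v}(\s a)^{\ell^j}\bigr)\log\s\pi_v .
\end{multline*}
If $b\in\Qbar^*$ and $\log b=0$, then a nonzero power of $b$ is a power
of $\ell$, so $w(b)=0$. By Theorem~\ref{thm:tools}(b), the rule
$\log b\mapsto w(b)$ therefore extends to a $\Qbar$-linear functional
$\partial_w$ on the $\Qbar$-span of $\log\Qbar^*$. We have
$w(\s\pi_v)=0$ unless $w$ lies above $\s v$, and in that case
$\ord_v(c)\,w(\s\pi_v)/h_L=w(\s c)$. Thus
\[
  \partial_w\Lcal_j(a,c)
  =\frac12\Bigl(A_j(a,c;w)-\frac1\ell A_{j-1}(a,c;w)\Bigr).
\]
Put $D_j=A_j$ in case (a) and $D_j=A_{j+J}-A_j$ in case (b). We have
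shown that $D_j=D_{j-1}/\ell$ for all $j$. The sequence $D_j$ is
periodic, so it is zero.
\end{proof}

\begin{remark}
Take $a=\ell=2$, and let $c$ be a nonzero integer with an odd prime
factor $q$. For $w\mid q$ we have
$A_0=w(c)\bigl(1-\psi(\o_w(2))\bigr)\ne0$. Hence $c$ has even order
modulo infinitely many prime divisors of Fermat numbers. For $c=3$
this is the familiar Jacobi symbol computation behind P\'epin's test.
\end{remark}

\section{Power maps and finitely generated groups}
\label{section:groups}

In this section we treat functions $h$ having a zero or pole of
infinite multiplicative order.

\begin{theorem}
\label{thm:groups}
Let $\rho\in\Qbar^*$ be a zero or pole of $h$ that is not a root of
unity. Suppose that at least one of the following conditions holds.
\begin{itemize}
\item[(i)] The function $h$ is a polynomial, and there is no pair
  consisting of an element $\tau\in\Gal(\Qbar/\QQ)$ and a root $\rho'$
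  of $h^\tau$ for which $\a\cdot\tau\a$ and $\rho\rho'$ are both roots
  of unity.
\item[(ii)] We have $\a\in\QQ$ and $h\in\QQ(T)$.
\end{itemize}
Then $(h,\a,\Gamma)$ has no local solution.
\end{theorem}

Theorem~\ref{thm:primitive} turns a local solution into a relation
among roots of unity for each auxiliary place $w$. We use the next two
results to choose a place at which the relation fails. The second is a
variant of theorems of Pink~\cite{pink} and Perucca~\cite{perucca}.

\begin{theorem}
\label{thm:laurent}
\textup{(Laurent)}
The Zariski closure of any subset of a finite rank subgroup of
$\GG_m^n(\Qbar)$ is a finite union of translates of subtori. In
particular, a set of torsion points that is not Zariski dense lies in
the union of the kernels of finitely many nontrivial characters.
\end{theorem}
\begin{proof}
See~\cite{laurent}.
\end{proof}

\begin{lemma}
\label{lemma:kummer}
Let $\d_1,\dots,\d_n\in K^*$ be multiplicatively independent. Let
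$\Sigma$ be a finite set of rational primes, and for each $p\in\Sigma$
let $t_p\in(\QQ_p/\ZZ_p)^n$. Then infinitely many primes $\gp$ of $K$
have the following property. For $p\in\Sigma$ and $u\in\ZZ_p^n$, the
$p$-primary parts $\d_{i,p}$ of the residues $\d_i\bmod\gp$ satisfy
\[
  \prod_i\d_{i,p}^{\,u_i}=1\quad\Longleftrightarrow\quad u\cdot t_p=0.
\]
\end{lemma}
\begin{proof}
The action on compatible systems of $p$-power roots of the $\d_i$
defines a homomorphism
\[
  (b,\chi):\Gal(\Qbar/K)\longrightarrow
  \prod_{p\in\Sigma}\ZZ_p^n\rtimes\ZZ_p^*,
\]
where $\chi$ is the cyclotomic character. By Kummer theory its image is
open~\cite{ribet}. Lift $t_p$ to $\tilde t_p\in\QQ_p^n$. The conditions
\[
  \chi_p\ne1,\qquad b_p\in(\chi_p-1)(\tilde t_p+\ZZ_p^n)
  \qquad(p\in\Sigma)
\]
define an open set that accumulates at the identity. By Chebotarev's
theorem, this set contains a Frobenius element for infinitely many
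$\gp$. For such a prime, $\chi_p$ is the norm $N\gp$. If $p^e$ exactly
divides $N\gp-1$, then the power map with exponent $(N\gp-1)/p^e$ is
injective on the $p$-primary part of the multiplicative group of the
residue field. It sends $\d_i$ to $\xi^{b_{p,i}}$, where $\xi$ is a
fixed element of order $p^e$. The lemma follows.
\end{proof}

\begin{proposition}
\label{prop:irrational}
Suppose that $h$ is not a monomial and that $x$ is a local solution.
If $A,B\in\ZZ$ satisfy $Ax_p=B$ for all $p\nmid d$, then $A=B=0$.
\end{proposition}
\begin{proof}
Otherwise $A$ and $B$ are both nonzero. Choose $\vartheta$ with
$\vartheta^A=\a$. Modulo almost every prime, $\a^x=\vartheta^{Ax}$ is
the prime-to-$d$ part of $\vartheta^B$.

Let $\Gamma'\subset\Qbar^*$ be the division group of
$\langle\a,\Gamma\rangle$. The curve $Y=h(X)$ is not a translate of a
subtorus, so it contains only finitely many points of
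$\Gamma'\times\Gamma'$, by Theorem~\ref{thm:laurent}. We can therefore
find a root of unity $\xi$ of $\ell$-power order such that
$\d_1=\xi\vartheta^B$ satisfies
\[
  \d_2:=h(\d_1)\notin\Gamma'\cup\{0,\infty\}.
\]
Extend $\d_1$ to a maximal independent subset $\d_1,\d_3,\dots,\d_n$ of
$\Gamma'$, and enlarge $K$ to contain $\vartheta$ and all the $\d_i$.
Choose $E\ge1$ with
$\Gamma^E\subset\langle\d_1,\d_3,\dots,\d_n\rangle$, and choose a prime
$r\nmid dE$.

Lemma~\ref{lemma:kummer} gives infinitely many primes modulo which
$\d_1,\d_3,\dots,\d_n$ have order prime to $dr$, while $\d_2$ has order
divisible by $r$. At these primes $\a^x\equiv\d_1$, so $r$ divides the
order of $h(\a^x)$. But the reduction of $\Gamma$ has order prime to
$r$, which contradicts~\eqref{eqn:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose that $x$ is a local solution. Enlarge $K$ so that it is Galois
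over $\QQ$ and contains the set $\mathcal R$ of zeros and poles in
$\Qbar^*$ of all conjugates of $h$. For $\tau\in\Gal(K/\QQ)$, let
$m_\tau(\rho')$ be the order of vanishing of $h^\tau$ at $\rho'$.

Write the group generated by $\mu(K)$, $\mathcal R$, and the conjugates
of $\a$ as $\mu(K)\times\g_1^\ZZ\times\dots\times\g_n^\ZZ$, choosing
$\g_1$ so that
\[
  \rho\in\mathcal R_1:=\mathcal R\cap\mu(K)\g_1^\ZZ .
\]
We fix the notation
\[
  \rho'=\xi_{\rho'}\,\g_1^{f(\rho')}\quad(\rho'\in\mathcal R_1),
  \qquad
  \tau\a=\xi_\tau\,\boldsymbol\g^{\mathbf e_\tau}
  \quad(\mathbf e_\tau\in\ZZ^n),
\]
with $\xi_{\rho'},\xi_\tau\in\mu(K)$. Note that $f(\rho)\ne0$ and
$\mathbf e_\tau\ne0$. Let $\xi'_\tau$ be the prime-to-$\ell$ part of
$\xi_\tau$. Take $J$ from Theorem~\ref{thm:primitive}(b), and replace
it by a multiple so that the $\ell^J$-th power map fixes each
$\o_\lambda(\tau\a)$ and each element of $\mu(K)$ of order prime to
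$\ell$.

Call a place $w$ of $\Qbar$ \emph{admissible} if its residue
characteristic $q$ is sufficiently large in terms of these data and if,
modulo $w$,
\begin{itemize}
\item[(1)] the order of $\rho$ is prime to $d$;
\item[(2)] the order of each element of
  $\mathcal R\smallsetminus\mathcal R_1$ is divisible by $\ell$.
\end{itemize}
Let $[\,\cdot\,]$ denote the Teichm\"uller representative at $w$. To an
admissible place we attach the torsion point
\[
  R_w=(s,\mathbf z)
  =\bigl([\g_1]^{x'},\,\o_w(\g_1),\dots,\o_w(\g_n)\bigr)\in\GG_m^{n+1}.
\]
We will prove that these points are Zariski dense, and then that they
are not.

\emph{The points $R_w$ are Zariski dense.}
If not, Theorem~\ref{thm:laurent} shows that each $R_w$ is killed by
one of finitely many nontrivial characters. Put $\d_1=\rho$ and
$\d_i=\g_i$ for $i\ge2$. After raising the characters to a suitable
power, we find that each admissible $w$ satisfies one of finitely many
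relations
\begin{equation}
  \label{eqn:torsionrelation}
  [\d_1]^{Ax'}\prod_{i=1}^n\o_w(\d_i)^{B_i}=1,
  \qquad 0\ne(A,B_1,\dots,B_n)\in\ZZ^{n+1}.
\end{equation}
By Proposition~\ref{prop:irrational}, to each relation we can assign a
prime $p\nmid d$ for which the vector
$u=(Ax'_p+B_1,B_2,\dots,B_n)\in\ZZ_p^n$ is nonzero.

For finitely many nonzero vectors $u\in\ZZ_p^n$, there is always a
$t\in(\QQ_p/\ZZ_p)^n$ with every $u\cdot t\ne0$. Choose $t_p$ in this
way for each assigned prime $p$. Next, every element of
$\mathcal R\smallsetminus\mathcal R_1$ has a power of the form
$\prod\d_i^{u_i}$ with $(u_2,\dots,u_n)\ne0$. Choose $t_\ell$ with
first coordinate zero and with $u\cdot t_\ell\ne0$ for these vectors.
Put $t_p=0$ for the other primes dividing $d$. Lemma~\ref{lemma:kummer}
now gives admissible places at which all the
relations~\eqref{eqn:torsionrelation} fail. This proves density.

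\emph{The points $R_w$ satisfy an equation.}
Let $w$ be admissible, and put
\[
  \eta=[\rho],\qquad \z=\eta^{x'},\qquad a=\a/\z,\qquad c=h(\eta).
\]
By (1), Lemma~\ref{lemma:pin}, and~\eqref{eqn:local}, the hypothesis of
Theorem~\ref{thm:primitive}(b) holds. Hence
\begin{equation}
  \label{eqn:A0AJ}
  A_0(a,c;w)=A_J(a,c;w).
\end{equation}
We compute these sums using $L=K(\eta)$.

Let $\s\in\Gal(L/\QQ)$ restrict to $\tau$ on $K$, and suppose that
$w(\s c)\ne0$. Since $q$ is large, $\s\eta$ is congruent to exactly one
zero or pole $\rho'\in\mathcal R$ of $h^\tau$. Then $\s\eta=[\rho']$,
so $\s$ is determined by $(\tau,\rho')$. Moreover, $\rho'$ and $\rho$
have the same order modulo $w$. This order is prime to $\ell$, so
$\rho'\in\mathcal R_1$ by (2). It exceeds $\#\mu(K)$ for large $q$, so
$f(\rho')\ne0$. As $q\nmid f(\rho')$, we get
\[
  w(\s\eta-\rho')=w\Bigl(\bigl(\g_1/[\g_1]\bigr)^{f(\rho')}-1\Bigr)
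  =w\bigl(\g_1/[\g_1]-1\bigr)=:\nu>0.
\]
Thus $w(\s c)=\nu\,m_\tau(\rho')$, with $\nu$ independent of $\s$.
Also $\s\z=\xi_{\rho'}^{x'}s^{f(\rho')}$.

Let $I=I_w$ be the set of pairs $(\tau,\rho')$ that arise in this way.
It contains $(1,\rho)$, and there are only finitely many possibilities
for it. Define a rational function on $\GG_m^{n+1}$ by
\[
  F_I(s,\mathbf z)=\sum_{(\tau,\rho')\in I}m_\tau(\rho')
  \left(
    \psi\biggl(\frac{\o_\lambda(\tau\a)}{\xi_{\rho'}^{x'}s^{f(\rho')}}\biggr)
   -\psi\biggl(\frac{\xi'_\tau\,\mathbf z^{\mathbf e_\tau}}
                    {\xi_{\rho'}^{x'}s^{f(\rho')}}\biggr)
  \right).
\]
Each argument of $\psi$ is $0$, $\infty$, or a nonconstant monomial.
Equation~\eqref{eqn:A0AJ} shows that either one of these monomials
equals $1$ at $R_w$ or at $R_w^{\ell^J}$, or else
\[
  F_I(R_w)=F_I\bigl(R_w^{\ell^J}\bigr).
\]
A nonconstant rational function is not invariant under the $\ell^J$-th
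power map, as one sees by comparing degrees on a one-parameter
subgroup where it is nonconstant. So we will have contradicted density
once we know that every $F_I$ is nonconstant.

\emph{The function $F_I$ has a pole.}
Let $D$ be an irreducible component of the polar divisor of the second
$\psi$-term belonging to $(1,\rho)$. It is a translate of a subtorus of
codimension one. If another term has a pole along $D$, then the
exponent vector of its argument is proportional to
$(-f(\rho),\mathbf e_1)$. Since $\mathbf e_1\ne0$, this is the second
term of some pair $(\tau,\rho')$, and
\[
  \bigl(f(\rho'),\mathbf e_\tau\bigr)
  =\e\bigl(f(\rho),\mathbf e_1\bigr)\qquad\text{with $\e\in\QQ$.}
\]
The numbers $\a$ and $\tau\a$ have the same nonzero Weil height, so
$\e=\pm1$. If $\e=-1$, then $\a\cdot\tau\a$ and $\rho\rho'$ are roots
of unity, which is impossible under either hypothesis.

Hence $\e=1$. The two arguments of $\psi$ differ by a constant factor
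and both equal $1$ on $D$, so they are identical. It therefore suffices
to show that $m_\tau(\rho')$ has the same sign as $m_1(\rho)$. Under
(i), all multiplicities are positive. Under (ii), we have $\tau\a=\a$,
so equality of the arguments gives $\s\z=\z$. Then $\s\eta=\eta$ and
$\rho'=\rho$, and $h^\tau=h$, so the multiplicities are equal. Thus
$F_I$ has a pole along $D$, and the proof is complete.
\end{proof}

\section{Power maps and rational functions over $\QQ$}
\label{section:rational}

Over $\QQ$ we can remove every hypothesis on the zeros and poles.

\begin{theorem}
\label{thm:rational}
Let $K=\QQ$, and suppose that $h$ is not a monomial. Then
$(h,\a,\Gamma)$ has no local solution.
\end{theorem}

In the case not covered by Theorem~\ref{thm:groups}, the numbers
$h(\eta)$ are essentially cyclotomic units, so there is no auxiliary
prime to isolate. We use reciprocity at a second prime $r$ instead,
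together with the identities
\begin{equation}
  \label{eqn:psi}
  \begin{gathered}
  \psi(1/z)=-\psi(z),\qquad
  \sum_{\z^M=1}\psi(z/\z)=M\psi(z^M),\\
  \psi(z_1)\psi(z_2)+1=\psi(z_1z_2)\bigl(\psi(z_1)+\psi(z_2)\bigr).
  \end{gathered}
\end{equation}

\begin{proof}
Suppose that $x=\lim d^{n_i}$ is a local solution. By
Theorem~\ref{thm:groups} and Lemma~\ref{lemma:pin}(c), the zeros and
poles of $h$ in $\Qbar^*$ are roots of unity different from $1$. We may
square $h$ and multiply it by a monomial, provided that we enlarge
$\Gamma$. So we may assume that
\[
  h(T)=T^{-m/2}\prod_\xi(T-\xi)^{m_\xi},
  \qquad m=\sum_\xi m_\xi\in2\ZZ,\qquad m_\xi=m_{1/\xi}.
\]
The function $H=Th'/h=\frac12\sum_\xi m_\xi\psi(\xi/T)$ is nonzero, and
it satisfies $H(1/T)=-H(T)$ and $H(1)=0$.

Let $S$ be a finite set of primes containing the divisors of $d$ and of
the orders of the $\xi$, the primes at which $\a$ or some $\b_i$ is not
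a unit, and the exceptions to~\eqref{eqn:local}. Choose a power $k>1$
of $d$ that is congruent to $1$ modulo the prime-to-$d$ part of $p-1$
for every $p\in S$. Consider the power series
\[
  G(t)=\int_0^t\Bigl(\psi(\exp u)-\psi\bigl(\exp(u/k)\bigr)\Bigr)
  H(\exp u)\,du=\sum_{i\ge i_0}G_i\frac{t^i}{i!},\qquad G_{i_0}\ne0.
\]
The integrand is a nonzero rational function of $\exp(u/k)$ over $\QQ$
with no pole at $u=0$. So the $G_i$ are rational numbers whose
denominators involve only finitely many primes. For all large primes
$r$, the first term strictly dominates the others when
$0\ne t\in r\ZZ_r$, and hence
\begin{equation}
  \label{eqn:Gnonzero}
  G(t)\ne0\qquad\text{for $0\ne t\in r\ZZ_r$.}
\end{equation}
By Lemma~\ref{lemma:pin}(a) with $\eta=1$, we can fix such a prime
$r\ge5$, larger than every prime in $S$, modulo which $\a$ has
$\ell$-power order. From now on $\log$ is the $r$-adic logarithm. Put
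$t_0=x_r\log\a$, a nonzero element of $r\ZZ_r$. We will show that
$G(t_0)=0$.

\emph{Comparing two product formulas.}
Let $n\ge2$, let $M=r^n$, and let $\z$ be a primitive $M$-th root of
unity. Choose integers $y_j'\equiv y_j\pmod M$, and put
$\g=\prod\b_j^{y_j'}$. Let $N=d^{n_i}$ with $i$ large. For
$e\in\{1,k\}$, set
\[
  a_e=\a^{N/e},\qquad U_e=\frac{a_e-\z}{1-\z},\qquad
  c_e=\frac{h(\z^e)}{\g}.
\]
The number $h(\z^e)$ is a unit, because the order of each $\xi/\z^e$
has at least two prime factors. We examine the $M$-th Hilbert symbols
$(U_e,c_e)_\gp$ of $\QQ(\z)$.

Let $\gp$ lie outside $S\cup\{r\}$. The symbol is trivial unless $\gp$
divides $U_e$. In that case $\a^{N/e}\equiv\z$. Since
$x\equiv N\pmod{NM}$, it follows that $\a^x\equiv\a^N\equiv\z^e$. So
$c_e$ is an $M$-th power residue by~\eqref{eqn:local}, and the symbol is
again trivial.

Next let $p\in S$. We claim that $\prod_{\gp\mid p}(U_e,c_e)_\gp$ does
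not depend on $e$. If $\a$ is $p$-integral, then $a_1\equiv a_k\pmod p$
by the choice of $k$. As $r\nmid p-1$, the numbers $U_1$ and $U_k$ are
congruent units at each $\gp\mid p$. The claim then follows from the
formula for the tame symbol. If $\a$ is not $p$-integral, then $U_e$
equals $a_e/(1-\z)$ times a principal unit, and
$(1-\z,c_e)_\gp=(1-\z,\g^{-1})_\gp$ is independent of $e$. To handle
$a_e$, note that the map
\[
  b\longmapsto\{b\}=\prod_{\gp\mid p}(\a,b)_\gp
\]
commutes with $\Gal(\QQ(\z)/\QQ)$. Therefore $\{\g\}=1$ and
$\{h(\z^e)\}=\{h(\z)\}^e$. So
$\prod_{\gp\mid p}(a_e,c_e)_\gp=\{h(\z)\}^N$, proving the claim.

By the product formula, the symbol at the prime above $r$ is the same
for $e=1$ and $e=k$. We have $a_e\equiv1\pmod r$, so this symbol is
computed by Theorem~\ref{thm:tools}(a). As $i\to\infty$, the number
$a_e$ tends to $\exp(t_0/e)$ in $\ZZ_r$. We conclude that
\begin{equation}
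  \label{eqn:Econgruence}
  E_n(1,t_0)\equiv E_n(k,t_0/k)\pmod{r^n},
\end{equation}
where, summing over the primitive $M$-th roots of unity,
\[
  E_n(e,t)=\frac1M\sum_\z eH(\z^e)\log\frac{\exp t-\z}{1-\z}.
\]

\emph{Passing to the limit.}
Let $\e$ run over the zeros and poles of $h(T^e)$ in $\Qbar^*$, with
multiplicities $m_\e$. These are roots of unity of order prime to $r$,
different from $1$, and
\[
  eH(T^e)=\frac12\sum_\e m_\e\psi(\e/T).
\]
Put $z=\exp t$ and
\[
  L_n(z)=\frac1M\sum_\z\psi(z/\z)=\psi(z^M)-\frac1r\psi(z^{M/r}).
\]
Using $\sum_\z H(\z^e)=0$ and then~\eqref{eqn:psi}, we find that
\begin{align*}
  \frac{\partial E_n}{\partial t}
  &=\frac1{4M}\sum_\e m_\e\sum_\z\psi(\e/\z)\psi(\z/z)\\
  &=\frac14\sum_\e m_\e
    \Bigl(\psi(\e/z)\bigl(L_n(\e)-L_n(z)\bigr)-1+\frac1r\Bigr).
\end{align*}
On the disk $\ord_r(t)\ge\frac12$, the function $\psi(\e/z)$ is bounded
and analytic. Since $\psi(\exp u)=-2/u+O(u)$, the two poles in
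$L_n(\exp t)$ cancel, and $L_n(\exp t)\to0$ uniformly on this disk as
$n\to\infty$. Define
\[
  W_j(e,t)=\frac14\int_0^t\sum_\e m_\e
  \Bigl(\psi(\e/\exp u)\,\psi\bigl(\e^{r^j}\bigr)-1\Bigr)\,du .
\]
Integrating from $0$, we see that
$E_n-\bigl(W_n-W_{n-1}/r\bigr)\to0$ at every $t\in r\ZZ_r$.

The sequence $\Delta_j=W_j(1,t_0)-W_j(k,t_0/k)$ is periodic for
$j\ge0$. By~\eqref{eqn:Econgruence}, the periodic sequence
$\Delta_n-\Delta_{n-1}/r$ tends to zero. Hence $\Delta_n=\Delta_{n-1}/r$
for all $n$, and so $\Delta_0=0$. On the other hand,
\eqref{eqn:psi} and $\sum m_\e\psi(\e)=0$ give
\begin{align*}
  \sum_\e m_\e\bigl(\psi(\e/z)\psi(\e)-1\bigr)
  &=-\psi(z)\sum_\e m_\e\bigl(\psi(z/\e)+\psi(\e)\bigr)\\
  &=2e\,\psi(z)H(z^e).
\end{align*}
Therefore
\[
  W_0(e,t_0/e)=\frac12\int_0^{t_0}\psi\bigl(\exp(u/e)\bigr)H(\exp u)\,du,
\]
and $G(t_0)=2\Delta_0=0$. This contradicts~\eqref{eqn:Gnonzero}.
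\end{proof}

\begin{corollary}
\label{cor:skolem}
Assume the hypotheses of Theorem~\ref{thm:groups} or of
Theorem~\ref{thm:rational}. Let $S$ be any finite set of primes of $K$
outside which $\a$ and the $\b_i$ are units and $h_1,h_2$ are integral.
Consider the congruence
\begin{equation}
  \label{eqn:congruence}
  h_1\bigl(\a^{d^n}\bigr)\equiv\g\,h_2\bigl(\a^{d^n}\bigr)\pmod{\gm},
  \qquad\g\in\Gamma.
\end{equation}
\begin{itemize}
\item[(a)] There is a squarefree ideal $\gm$, prime to $S$, for which
  \eqref{eqn:congruence} is solvable for only finitely many $n\ge0$.
\item[(b)] There is a nonzero ideal $\gm$, prime to $S$, for which
  \eqref{eqn:congruence} is solvable exactly for those $n\ge0$ with
  $h(\a^{d^n})\in\Gamma$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Let $\gm_i$ be the product of the first $i$ primes outside $S$.
If (a) fails, there is a solution modulo $\gm_i$ with $n=n_i\ge i$ for
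each $i$. Along a subsequence, the integers $d^{n_i}$ and the exponents
of the $\b_j$ converge in $\Zhat$. The limit is a local solution.

(b) By Chevalley's theorem~\cite{chevalley}, an $S$-unit that is
congruent to an element of $\Gamma$ modulo every ideal prime to $S$
lies in $\Gamma$. After enlarging $S$, this excludes each of the
finitely many $n$ left by (a) for which
$h(\a^{d^n})\in K^*\smallsetminus\Gamma$. If $h(\a^{d^n})$ is $0$ or
$\infty$, then almost any prime excludes $n$. Take the product of all
these moduli.
\end{proof}

\section{Power maps and superelliptic curves}
\label{section:curves}

We now return to~\eqref{eqn:DBM}. For a finite set $S$ of places of
$K$, write $V(\Adele_{K,S})=\prod_{v\notin S}V(K_v)$, and let
$\Closure_S$ denote closure in $\PP^2(\Adele_{K,S})$.

\begin{theorem}
\label{thm:curves}
Let $m\ge1$, and let $V\subset\PP^2$ be the Zariski closure of the curve
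$Y^m=h(X)$ in $\GG_m^2$. Suppose that at least one of the following
conditions holds.
\begin{itemize}
\item[(a)] The field $K$ is $\QQ$, and $h$ is not a monomial.
\item[(b)] The degree $[K:\QQ]$ is odd, and $h$ is a polynomial with a
  root that is neither zero nor a root of unity.
\item[(c)] The function $h$ is a polynomial with a root $\rho\ne0$ such
  that $\rho\rho'$ is not a root of unity for any root $\rho'$ of any
  conjugate of $h$.
\end{itemize}
Then for every $d\ge2$, every $P\in\PP^2(K)$, and every finite set of
places $S$,
\[
  \Orbit_\f(P)\cap V(K)
  =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_{K,S}).
\]
\end{theorem}

For example, (c) holds over every number field when $h\in\ZZ[T]$ is an
Eisenstein polynomial. So the theorem applies to the genus two curve
$Y^2=X^5+2X+2$ and every algebraic starting point.

\begin{proof}
Suppose that a point $(Q_v)$ of the right-hand side is not in the
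orbit. Then the orbit is infinite, and there are integers $n_i\to\infty$
with $\f^{n_i}(P)\to Q_v$ for all $v\notin S$. Passing to a
subsequence, we may assume that $d^{n_i}$ tends to a limit exponent $x$.

Suppose first that $P$ lies on a coordinate line. Its other two
coordinates are nonzero, and their ratio $\a$ is not a root of unity.
The line meets $V$ in a finite set, so a fixed nonzero polynomial
vanishes at $\a^x$ for almost all $v$. This contradicts
Lemma~\ref{lemma:pin}(b).

Now let $P=[a,b,1]$ with $ab\ne0$. For almost all $v$ we have
$Q_v=[a^x,b^x,1]$, and so
\[
  h_1(a^x)=h_2(a^x)\,b^{mx}\qquad\text{in $K_v$.}
\]
If $a$ is a root of unity, then $b$ is not, and $\eta=a^x$ lies in $K$.
The nonzero polynomial $h_1(\eta)-h_2(\eta)T^m$ vanishes at $b^x$,
again contradicting Lemma~\ref{lemma:pin}(b).

If $a$ is not a root of unity, then $x$ is a local solution for
$(h,a,b^\ZZ)$. This contradicts Theorem~\ref{thm:rational} in case (a)
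and Theorem~\ref{thm:groups}(i) in case (c). The latter theorem also
applies in case (b). Indeed, if $a\cdot\tau a$ were a root of unity,
then some positive power $a^N$ would be conjugate to its inverse. The
field $\QQ(a^N)$ would then have an automorphism of order two, which is
impossible in odd degree.
\end{proof}

\begin{corollary}
\label{cor:conics}
Let $V\subset\PP^2$ be a smooth conic over $\QQ$, and let
$P\in\PP^2(\QQ)$. Then \eqref{eqn:DBM} holds, unless $V$ is preperiodic
for $\f$ and meets the orbit of $P$. Thus $V(\QQ)$ is Brauer--Manin
unobstructed in the sense of~\cite{HS} for every power map.
\end{corollary}
\begin{proof}
Suppose that \eqref{eqn:DBM} fails, and choose $(Q_v)$, $n_i$, and $x$
as above. If a coordinate of $P$ vanishes, or if two coordinates have
the same absolute value, then all $\f^n(P)$ with $n\ge1$ lie on one
line. This line meets $V$ in a finite set. Applying
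Lemma~\ref{lemma:pin}(b) to a ratio of nonzero coordinates that is not
a root of unity gives a contradiction.

Otherwise the real point $Q_\infty\in V$ is a vertex of the coordinate
triangle, say $[0,1,0]$. A smooth conic through this vertex has an
affine equation $Y=h(X)$. By Theorem~\ref{thm:curves}(a), we must have
$h=CT^e$. Write $P=[a,b,1]$. Then $(b/a^e)^x=C$ in almost all $\QQ_p$,
so $b/a^e=\pm1$ by Lemma~\ref{lemma:pin}(b). Hence $C=\pm1$, the curve
$V$ is preperiodic, and $\f^{n_i}(P)\in V$ for large $i$.
\end{proof}

\begin{remark}
\label{remark:limits}
The shape of $V$ is used in the following way. At the primes of
Lemma~\ref{lemma:pin}(a), the congruence $X\equiv\eta$ forces $Y^m$ to
be congruent to a single global number $h(\eta)$. On a general curve,
$Y$ is congruent to one of several numbers, and the choice may vary
with the prime, so reciprocity gives no relation. Over a general number
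field there are two further cases that we leave open: functions whose
zeros and poles are all roots of unity, and those for which the poles
of $F_I$ cancel between conjugates.
\end{remark}

\end{document}
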